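# Wilf's conjecture for numerical semigroups with c ≤ 4m

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Wilf's conjecture for every numerical semigroup whose conductor is at most four times its multiplicity. This extends Eliahou's theorem from depth 3 to depth 4. We also show that Wilf's inequality holds for all numerical semigroups up to the factor log 2. The proofs use no computation.

## 1. Introduction

Let $S\ne\mathbb N$ be a numerical semigroup with multiplicity $m$, conductor $c$ and minimal generating set $P$. Put $e=|P|$ and $L=S\cap[0,c)$. Wilf [10] asked whether $e|L|\ge c$ always holds.

**Previous results.** Kaplan [8] proved the inequality for $c\le2m$, and Eliahou [3] for $c\le3m$. It is also known for $e\ge m/3$ [4], for genus at most 100 [2], and for $c\le200$ [1].

The strongest general result is due to Svoray [9]. He proves the inequality when at most four generators lie below $c$, and shows that there are at most finitely many counterexamples. His bounds are too large for enumeration. For $c\le4m$, his Theorem B leaves embedding dimensions up to $1+(6\cdot10^4)^{180}$ undecided.

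To my knowledge, 3 has remained the largest constant $C$ for which the conjecture is known whenever $c\le Cm$. The method of [3] cannot reach $C=4$: it shows that a lower bound $W_0(S)$ for $e|L|-c$ is nonnegative, and $W_0$ is unbounded below when $c=4m$ [5].

**New results.**

**Theorem 1.** *If $c\le4m$, then $e|L|\ge c$.*

**Theorem 2.** *Every numerical semigroup $S\neq\mathbb N$ satisfies*
$$e|L|\ \ge\ \sum_{z=0}^{m-1}\Big\lceil\frac{c+z}{m+z}\Big\rceil\ \ge\ m+(c-m)\log2\ >\ 0.693\,c .$$

Theorem 2 gives $|L|/c>0.693/e$. For $e\ge4$ this improves the uniform bound $2/(e^2-e+2)$ of Hellus, Rechenauer and Waldi [6]. We do not settle the full conjecture.

Counting along each generator, and using lexicographically least factorizations, are ideas of Zhai [11]. The use of Macaulay's theorem follows [3]. The main new ingredient is to compare the factorizations of $s$ and $s+g$ for generators $g$ other than $m$.

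Intervals consist of integers unless a real variable is specified.

## 2. A counting identity

For $g\in P$ and $s\in S$, let $\nu_g(s)=\max\{j:s-jg\in S\}$. If $s\in[c,c+g)$, exactly $\nu_g(s)$ elements of $L$ are congruent to $s$ modulo $g$. Hence $|L|=\sum_{s=c}^{c+g-1}\nu_g(s)$. For $s\ge c$ and $0\le z<m$, put
$$D(s)=\sum_{g\in P,\ g>s-c}\nu_g(s),\qquad G(z)=\sum_{j\ge0}D(c+z+jm).$$
Summing over $g$ gives
$$e|L|=\sum_{z=0}^{m-1}G(z).\tag{1}$$

**Proof of Theorem 2.** Write $c+z=g_1+\dots+g_r$ with $g_i\in P$. Adding $j$ copies of $m$ shows that $D(c+z+jm)\ge\#\{i:g_i>z+jm\}$. Therefore
$$G(z)\ge\sum_i\Big\lceil\frac{g_i-z}{m}\Big\rceil\ge\sum_i\frac{g_i}{m+z}=\frac{c+z}{m+z}.\tag{2}$$
For the second inequality, $j=\lceil(g_i-z)/m\rceil\ge1$ satisfies $g_i\le jm+z\le j(m+z)$. Now use (1), the integrality of $G(z)$, and $\sum_{z=0}^{m-1}1/(m+z)>\log2$. ∎

This already gives Wilf's inequality for $c\le3m$. If $c=m$, each ceiling in Theorem 2 is 1. If $c>m$, each is at least 2. If $c=2m+N$ with $0<N\le m$, those with $z<N$ are at least 3.

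From now on,
$$c=3m+N,\qquad 1\le N\le m,\qquad \rho=m-N .$$

## 3. Letters and tokens

Let $B=\{g-m:g\in P\}$ and call its elements *letters*. Write $jB$ for the $j$-fold sumset. These sets increase with $j$, since $0\in B$. Put $B_0=\{0\}$ and $B_j=jB\setminus(j-1)B$.

A *position* is an integer $z\in[0,m)$. A factorization of $c+z$ has at most four terms. One with four terms exists exactly when $z$ lies in
$$Q=\{z\in[0,m):z-\rho\in4B\}.$$
For $z<N$, a *word at $z$* is the multiset of letters of a factorization of $c+z$ with at most three terms. It is *giant* if it contains a letter $\ge N$. Words with one or two letters are giant, because their sums are $2m+N+z$ and $m+N+z$ respectively. A non-giant word is called a *triple*. It consists of three letters below $N$ with sum $N+z$.

We place the following *tokens*.

* Each position $z$ has $\max(D(c+z)-3,0)$ *plain* tokens.
* Each $z<N$ has $\nu_{m+a}(c+m+z)$ tokens of *colour* $a$, for every letter $a\in(z,N)$.
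* Each $z<N$ has one token of colour $\infty$ if $\nu_{m+a}(c+m+z)>0$ for some letter $a\ge N$.

Let $\Theta$ be the total number of tokens.

**Lemma 3.** $e|L|\ge3m+\Theta$.

*Proof.* By (1), it suffices to show that position $z$ has at most $G(z)-3$ tokens. It has at most $D(c+m+z)$ coloured tokens, so this is clear if $D(c+z)\ge3$.

Suppose $D(c+z)\le2$. If $z\ge N$, there are no tokens, and $G(z)\ge3$ by (2). Let $z<N$. If $c+z$ is a generator, it contributes to the terms $j=0,2,3$ of $G(z)$, which suffices. Otherwise there is a word $a\le a'$ with $a+a'=m+N+z$, and $D(c+z)=2$. If $a<N$, then $a'>m+z$, so the term $j=2$ is positive. If $a\ge N$, the two letters contribute at least 2 to $D(c+m+z)$ but produce only one token. ∎

**It remains to prove $\Theta\ge N$.** Two rules follow directly from the definitions.

**(P)** Suppose $u<N$ is a sum of four letters. A letter occurring $j$ times in this sum contributes at least $j$ to $D(c+\rho+u)$. Contributions of distinct letters add, even if they come from different representations of $u$.

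**(C)** Suppose $N+\tau$ is a sum of four letters, where $0\le\tau<N$. A letter $a\in(\tau,N)$ occurring $j$ times gives $j$ tokens of colour $a$ at $\tau$.

The *shadow* of a token of finite colour $a$ at $\tau$ is the integer $N+\tau-a$.

A word at $z$ can be *shifted* by any letter $b$ with $z+b<N$, including $b=0$. By (C), each letter of a triple that exceeds $z+b$ gives a token at $z+b$, with shadow in $b+2B$. Likewise, a giant word gives the $\infty$-token at $z+b$.

Call finite sets $V_3\subseteq B_3$ and $V_4\subseteq B_4$ a *closed pair* if deleting any letter from any four-letter representation of an element of $V_4$ leaves a sum in $V_3$.

**Lemma 4.**

(i) *For a closed pair with $|V_3|=\binom{v+2}{3}$, where $v\ge1$ is real, we have $4|V_4|\le(v+3)|V_3|$. For a closed pair with $|V_3|\le3$, we have $|V_4|\le|V_3|$.*

(ii) *Let $\delta\ge1$, $h_j=|B_j\cap[0,\delta)|$ and $k=h_1$. Then $4h_4\le(k+3)h_3$ and $3h_3\le k(h_0+h_1+h_2)$.*

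*Proof.* View multisets of positive letters as monomials. Represent each element of $B_j$ by its lexicographically least monomial of degree $j$. Deleting a letter gives the chosen monomial of an element of $B_{j-1}$.

In (i) we obtain $|V_4|$ quartic monomials with at most $|V_3|$ cubic divisors. Apply Macaulay's theorem [7] to the monomial algebra spanned by all their divisors. Write $d_j$ for its dimension in degree $j$. In the form of [3, Theorem 5.10], the theorem says that $d_3=\binom x3$ with $x\ge2$ implies $d_4\le\binom{x+1}4$. Its classical form $d_4\le d_3^{\langle3\rangle}$ gives $d_4\le d_3$ when $d_3\le3$.

In (ii), counting deletions with multiplicity gives $jh_j\le(k+j-1)h_{j-1}$. Take $j=4$ for the first inequality, and sum over $j=1,2,3$ for the second. ∎

For each $z\in[0,N)\setminus Q$, fix a word $w_z$. If it is a triple, replace its two smaller letters by the most balanced pair of letters with the same sum. Thus *the two smaller letters of $w_z$ depend only on their sum*.

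Call $z\in[0,N)\setminus Q$ *bad* if $w_z$ is a triple with all letters $\le z$. Every other $z<N$ has an *own token* at $z$. This is a plain token if $z\in Q$, the $\infty$-token if $w_z$ is giant, and otherwise a token given by the largest letter of $w_z$.

Call a letter *heavy* if it lies in $[N/2,N)$, and let $n$ be the number of heavy letters. The triple $a_1\le a_2\le a_3$ at a bad position satisfies $a_1+a_2\ge N$, so $a_2$ and $a_3$ are heavy. If $n=0$, there are no bad positions, and $\Theta\ge N$.

Assume $n\ge1$. Let $K$ be the least heavy letter and put $R=N-K$. Then $0<R\le N/2\le K$, and no position below $K$ is bad. For heavy $H$, put
$$\eta(H)=N-H,\qquad\gamma(H)=H-K,\qquad\text{so that }\ \eta+\gamma=R .$$

We count tokens in two ways. The first succeeds when there are many heavy letters, and the second when there are few.

## 4. The first count

**Proposition 5.** *There is a closed pair $(Y_3,Y_4)$ of subsets of $[0,R)$ such that*
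$$\Theta\ge N+\tfrac12(n-1)|Y_3|-|Y_4|.$$

Place two *requests* at each position in $[0,R)$ and one at each position in $[R,K)$. There are $N$ requests. We serve requests with distinct tokens, and at the end compare the open requests with the unused tokens.

### Step 1. The initial assignment

Each $z<K$ takes its own token. A position $z<R$ outside $Q$ takes a second token in two cases.

* If $w_z$ is giant, it takes the $\infty$-token at $z+K$.
* If $w_z$ is a triple whose middle letter exceeds $z$, it takes the token given by that letter.

Call all these tokens *initial*. Initial tokens not of colour $\infty$ lie below $K$. Those of finite colour have shadows in $2B$.

One request remains open at each position in $Q\cap[0,R)$. One also remains at each *tight* position, meaning $\sigma\in[0,R)\setminus Q$ for which $w_\sigma$ is a triple $(l,l',H)$ with $l\le l'\le\sigma<H$. Call $H$ the *top* of $\sigma$ and $l+l'$ its *base*. Since $N-H=l+l'-\sigma$, we have
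$$\eta(H)\le l\le l'\le\sigma<R,\qquad H>K.\tag{3}$$

### Step 2. Lifting

**Lemma 6.** *Let $T$ be a nonempty set of tight positions with top $H$, and write $\gamma=\gamma(H)$. Let $d\ge0$ be such that, for each $\sigma\in T$, some triple at $\sigma-d$ contains $H$. Suppose a letter $\lambda$ satisfies*
$$R-d-\gamma\le\lambda\le\min(\gamma,\ \min T-d).$$
*Then there are $|T|$ non-initial tokens of colour $H$ at positions $\ge R$.*

*Proof.* If $\sigma-d<\gamma$, shift the triple at $\sigma-d$ by $K$. This gives a non-initial token of colour $H$ at $\sigma-d+K\in[K+\lambda,H)$.

Any other $\sigma\in T$ lies in $[R-\lambda,R)$. If there are such positions, then $\lambda>0$ and they are distinct modulo $\lambda$. For each of them, let $\tau$ be the first of $\sigma+\lambda,\sigma+2\lambda,\dots$ with no initial token of colour $H$. Then $\tau-\lambda<K$, and $w_{\tau-\lambda}$ is a triple containing $H$. Since $R\le\tau<K+\lambda\le H$, shifting by $\lambda$ gives a token of colour $H$ at $\tau$. All the positions obtained are distinct. ∎

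We apply Lemma 6 at most once for each colour, so its tokens are never used twice. Their shadows exceed $R$.

For each top $H$, let $\lambda(H)$ be the least letter $\ge\eta(H)$. If $\lambda(H)\le\gamma(H)$, then (3) and Lemma 6 with $d=0$ serve all tight positions with top $H$.

Call the other tops, and their tight positions, *hard*. If there are none, go to Step 5. For hard $H$ we have $\lambda(H)\ge\eta(H)$ and $\lambda(H)>\gamma(H)$, so $R/2<\lambda(H)<R$. Define
$$b=\min_{H\text{ hard}}\lambda(H),\qquad\delta=R-b<R/2,\qquad A=B\cap(0,\delta),\qquad k=|A|.$$
Every hard position has $l\ge b$. Moreover,
$$\eta(H)>\delta\quad\text{for every hard }H.\tag{4}$$
Otherwise $\eta(H)<b\le\gamma(H)$, which would give $\lambda(H)\le\gamma(H)$.

### Step 3. A reserve

Let $X$ be the set of bases of hard positions, so $X\subseteq(R,N)$. Let $X_1$ consist of those bases $l+l'$ that lie in $b+2B$ and have $l>b$. Put
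$$Z=\big((X+A)\cap[0,N)\big)\setminus2B .$$

Suppose first that $|Z|\ge|X|$. Each hard letter $H$ is the top of at most $|X|$ positions. By (C), each $y\in Z$ gives a token of colour $H$ with shadow $y>R$. It is not initial, since $y\notin2B$. These tokens serve all hard positions, and we go to Step 5.

Now suppose $|Z|<|X|$. For $y\in(X+A)\cup X_1$, let $r(y)=\#\{t\in A:y-t\in X\}$. Then $\sum_y r(y)=k|X|$. We reserve tokens as follows.

*If $y\ge N$*, the representations $y=t+l+l'$ are triples at $\tau=y-N$, with $\tau<t<\delta$. They give at least $r(y)+2$ tokens at $\tau$ with colours below $R$. At most two are initial. Reserve $r(y)$ others. For later use, note that
$$\tau+b<l+l'+R-N<l.\tag{5}$$

*If $y<N$*, apply (P) at the position $\rho+y>R$, counting only letters below $R$.

* The letter 0 contributes at least 1, and at least 2 if $y\in2B$.
* The letters of $A$ contribute at least $r(y)$.
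* The letters in $[b,R)$ contribute at least 2, and at least 3 if $y\in X_1$.

At most one token at this position is initial. So we can reserve $r(y)-\mathbf 1_{y\in Z}+\mathbf 1_{y\in X_1}$ plain tokens.

The reserve has at least
$$(k-1)|X|+|X_1|\tag{6}$$
tokens. Let $n_0$ be the number of hard letters. If $n_0\le k-1$, the reserve serves all hard positions, and we go to Step 5. So assume $n_0\ge\max(k,1)$.

### Step 4. Shifting down

Put $h_j=|B_j\cap[0,\delta)|$. For a hard position $\sigma$ with top $H$, let $z=\sigma-b\in[0,\delta)$. Use the first of the following cases that applies.

**(a)** *$z\in Q$.* Then $z-\rho\in B_4$, since $z-\rho\in3B$ would give $\sigma\in Q$. Leave the request open. This happens at most $h_4$ times.

**(b)** *Some word at $z$ is giant, contains $H$ twice, or contains a letter $>\sigma$ other than $H$.* Shifting it by $b$ gives a second token at $\sigma$, which serves the request.

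By (5), if $z$ carries reserved coloured tokens, then (a) or (b) applies. Thus the tokens taken at $z$ below are not reserved.

**(c)** *All three letters of $w_z$ exceed $z$.* The third token of $w_z$ serves the request.

**(d)** *Otherwise.* The smallest letter of $w_z$ is at most $z$, so its largest is at least $N/2>\sigma$. Since (b) fails, $w_z=(l_0,l_1,H)$ with $l_0\le z$ and $l_0\le l_1\le\sigma$. From $l_0+l_1=z+\eta(H)$ we get $l_1\ge\eta(H)$, hence $l_1\ge b>z$. We also get
$$\delta-\gamma(H)\le l_0\le z.\tag{7}$$

Fix $H$, and let $\lambda$ be the least $l_0$ among its positions of type (d), if there are any. If $\lambda\le\gamma(H)$, then (7) and Lemma 6 with $d=b$ serve all of them.

Call the remaining positions of type (d) *residual*. They satisfy
$$\gamma(H)<l_0<\delta.\tag{8}$$
If one exists, then $l_0\in A$, so $k\ge1$. Also $l\ge\eta(H)>b$, so its base $x=l+l'=b+l_0+l_1$ lies in $X_1$. By our choice of words, $l_0$ depends only on $x$.

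We process residual positions in rounds. At the start of a round, call a base *crowded* if it has at least $k+1$ unprocessed residual positions. If no base is crowded, stop. Otherwise take the least unprocessed residual position with a crowded base. Let $\Lambda$ be its letter $l_0$, and let $\mathcal H$ be the set of tops of the unprocessed residual positions with that same base. By (7) and (8),
$$|\mathcal H|\ge k+1,\qquad \delta-\Lambda\le\gamma(H)<\Lambda\quad(H\in\mathcal H).\tag{9}$$

In this round, process every unprocessed residual position $\sigma$ whose base is crowded and whose top $H$ satisfies $\gamma(H)\ge\delta-\Lambda$. With $z=\sigma-b$, minimality and (7) give $z'=z-\Lambda\ge0$. There are three cases.

**(i)** *$z'\in Q$.* Then $z'-\rho\in B_4$, since $z\notin Q$. Leave the request open. This happens at most $h_4$ times in the round.

**(ii)** *$w_{z'}$ is a triple containing $H$.* For each $H$, Lemma 6 with $d=b+\Lambda$ and $\lambda=0$ serves all these positions.

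**(iii)** *$w_{z'}$ is giant, or is a triple not containing $H$.* Shifting it by $\Lambda$ gives a token at $z$ beyond the two initial ones, whose colours are $l_1$ and $H$. Otherwise $w_{z'}$ would be a triple with sum at most $2z+l_1<2R\le N$. This token serves the request.

A top processed in one round never again occurs with a crowded base. Hence Lemma 6 is applied at most once per colour, and the sets $\mathcal H$ of different rounds are disjoint.

When the rounds stop, at most $k|X_1|$ residual positions are unprocessed. If there are any, then $k\ge1$, and by (6) the reserve serves them.

The tokens in (b) lie at the distinct positions $\sigma\in[b,R)$. Those in (c) and (iii) lie at the distinct positions $\sigma-b<\delta$. Those from Lemma 6 lie at positions $\ge R$. So no token has been used twice.

### Step 5. The balance

Let $\mathcal L$ consist of $b$ and the letters $\Lambda$ of all rounds. If Step 4 was skipped, put $\mathcal L=\varnothing$. Define
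$$Y_3=(B_3\cap[0,R))\setminus(\mathcal L+2B),\qquad Y_4=(B_4\cap[0,R))\setminus(\mathcal L+3B).$$
This is a closed pair.

**Open requests.** There are at most $|4B\cap[0,R)|$ positions in $Q\cap[0,R)$. For $a\in\mathcal L$, at most $|B_3\cap[0,R-a)|$ elements of $B_4\cap[0,R)$ lie in $a+3B$. Including cases (a) and (i), the number of open requests is therefore at most
$$|3B\cap[0,R)|+|Y_4|+\Delta.\tag{10}$$
Here $\Delta=0$ if Step 4 was skipped, and otherwise
$$\Delta=(h_4+h_3)+\sum_{\text{rounds}}\big(h_4+|B_3\cap[0,R-\Lambda)|\big).$$

**Unused tokens.** Let $H$ be heavy and write $\eta=\eta(H)$.

For $y\in3B\cap[0,\eta)$, apply (P) at the position $\rho+y+H\in[K,m)$. The letters below $R$ already contribute at least 3, so $H$ contributes an additional plain token. No plain token there is initial, and the reserve used only contributions of letters below $R$. So this token is unused.

For $y\in Y_3\cap[\eta,R)$, rule (C) gives a token of colour $H$ with shadow $y$. It is also unused, because every used token of heavy colour has shadow in $2B$, in $\mathcal L+2B$, or above $R$.

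Thus $H$ supplies
$$U(H)=|3B\cap[0,\eta)|+|Y_3\cap[\eta,R)|\ \ge\ |Y_3|$$
unused tokens, and different heavy letters supply different tokens. The number $U(K)$ equals the first term of (10). It remains to pay $\Delta$ while leaving at least $|Y_3|/2$ for each heavy $H\ne K$. We may assume that Step 4 took place.

Put $\bar h=h_0+h_1+h_2$ and $y_H=|B_3\cap[0,\eta(H))|$. For hard $H$, (4) gives $y_H\ge h_3$ and
$$U(H)\ge\bar h+\tfrac12y_H+\tfrac12|Y_3|.$$
Divide the first term of $\Delta$ equally among the $n_0$ hard letters. Divide the term of each round equally among its set $\mathcal H$. We show that each hard $H$ is charged at most $\bar h+y_H/2$.

If $H$ lies in no set $\mathcal H$, this follows from $n_0\ge\max(k,1)$ and Lemma 4(ii):
$$h_4+h_3\le\tfrac{k+7}4h_3\le3h_3+\tfrac k2h_3\le k\big(\bar h+\tfrac12h_3\big).$$

If $H\in\mathcal H$, then $n_0\ge k+1\ge2$, and $R-\Lambda<\eta(H)$ by (9). So $H$ is charged at most $(2h_4+h_3+y_H)/(k+1)$. Since $k+1\ge2$, it suffices to check the bound at $y_H=h_3$. There Lemma 4(ii) gives
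$$2h_4+2h_3\le3h_3+\tfrac{k+1}2h_3\le(k+1)\big(\bar h+\tfrac12h_3\big).$$
Since $K$ is not hard, this proves Proposition 5. ∎

## 5. The second count

Discard the assignment of Section 4. Let $p=|B\cap(0,N)|$, and put $V_j=B_j\cap[0,N)$ for $j=3,4$. These sets form a closed pair. Let $\beta$ be the number of bad positions whose triple $a_1\le a_2\le a_3$ has $a_2<a_3$.

**Proposition 7.** $\Theta\ge N-\beta+(p+3)|V_3|-4|V_4|$.

*Proof.* Give each non-bad position $z<N$ its own token.

An unordered pair of letters $a,a'<N$, possibly equal, with $a+a'\ge N$ gives the triple $(0,a,a')$ at $a+a'-N$. If $j\ge1$ pairs give the same position, they produce $2j$ tokens there, of which at most one is an own token. So each pair provides a spare token, with shadow in $2B$. Bad triples with $a_2=a_3$ map injectively to such pairs $\{a_1,a_2\}$. We have now found $N-\beta$ tokens.

For each $y\in V_3$, fix a representation by three letters, which are necessarily positive. For $a\in B\cap(0,N)$, let $\mu(y,a)$ be one plus the multiplicity of $a$ in that representation. Then $\sum_{y,a}\mu(y,a)=(p+3)|V_3|$.

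If $y+a\ge N$, rule (C) gives $\mu(y,a)$ tokens of colour $a$. They are new, since their shadow is $y\notin2B$.

For $u\in4B\cap[0,N)$, put $M(u)=\sum_{y+a=u}\mu(y,a)$. Rule (P) gives at least $M(u)-4$ new plain tokens at $\rho+u$. If $u\in3B$, it gives at least $M(u)$. Indeed, write $u=0+b_1+b_2+b_3$. None of these four letters is counted in $M(u)$, because $u-b_i\in2B$. Summing over $u$ proves the proposition. ∎

## 6. Proof of Theorem 1

By Lemma 3 and Proposition 5, we may assume
$$(n-1)|Y_3|<2|Y_4|.\tag{11}$$
Then $Y_4$ is nonempty, and so is $Y_3\subseteq V_3$. Write $|V_3|=\binom{v+2}3$ with $v$ real and $1\le v\le p$. By Proposition 7 and Lemma 4(i), it suffices to prove
$$\varphi(v):=(p-v)\binom{v+2}3\ \ge\ \beta .$$

The triples counted by $\beta$ have $0<a_1\le a_2<a_3$, with $a_2,a_3$ heavy and with sum at least $N$. Hence
$$\beta\le(p-n)\binom n2+\binom{n+1}3,\qquad\beta\le\binom{p+1}3,\qquad\beta\le\binom{p+2}3-|V_3|.\tag{12}$$
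If $n=1$, then $\beta=0$ and we are done. Let $n\ge2$.

We claim that $|Y_3|\ge\binom{n+1}3$.

* For $n=2$, this says $Y_3\neq\varnothing$.
* For $n=3$, (11) gives $|Y_4|>|Y_3|$, so $|Y_3|\ge4$ by Lemma 4(i).
* For $n\ge4$, write $|Y_3|=\binom{v'+2}3$. Then (11) and Lemma 4(i) give $v'>2n-5\ge n-1$.

Thus $v\ge n-1$. Elements of $Y_3$ are sums of three positive non-heavy letters, so also $p-n\ge n-1$.

**Case $v\le p-1$.** By (12),
$$\varphi(n-1)=(p-n+1)\binom{n+1}3\ge\beta,\qquad\varphi(p-1)=\binom{p+1}3\ge\beta .$$
On the real interval $[n-1,p-1]$, the function $\varphi$ is a product of positive linear functions. It is therefore log-concave and attains its minimum at an endpoint. So $\varphi(v)\ge\beta$.

**Case $v>p-1$.** Here $p\ge5$. Otherwise $n=2$ and $p\in\{3,4\}$. A sum below $N$ contains at most one heavy letter, so $|V_3|\le3$ or $|V_3|\le10$ respectively, which would give $v\le p-1$.

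For $p\ge5$ we have $3p^2+6p+2\le p^3-p$. The last bound in (12) and the mean value theorem now give
$$\beta\le\binom{p+2}3-\binom{v+2}3\le(p-v)\,\frac{3p^2+6p+2}6\le(p-v)\binom{p+1}3\le\varphi(v).$$

In all cases $\Theta\ge N$, and Lemma 3 yields $e|L|\ge3m+N=c$. ∎

## References

1. A. Bacher, *Families of Eliahou semigroups linked to Farey intervals*, arXiv:2604.25051.
2. M. Delgado, S. Eliahou, J. Fromentin, *A verification of Wilf's conjecture up to genus 100*, J. Algebra 664 (2025), 150–163.
3. S. Eliahou, *Wilf's conjecture and Macaulay's theorem*, J. Eur. Math. Soc. 20 (2018), 2105–2129; arXiv:1703.01761.
4. S. Eliahou, *A graph-theoretic approach to Wilf's conjecture*, Electron. J. Combin. 27(2) (2020), P2.15.
5. S. Eliahou, J. Fromentin, *Near-misses in Wilf's conjecture*, Semigroup Forum 98 (2019), 285–298.
6. M. Hellus, A. Rechenauer, R. Waldi, *Variants on a question of Wilf*; bound as quoted in [9, §1].
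7. F. S. Macaulay, *Some properties of enumeration in the theory of modular systems*, Proc. London Math. Soc. 26 (1927), 531–555.
8. N. Kaplan, *Counting numerical semigroups by genus and some cases of a question of Wilf*, J. Pure Appl. Algebra 216 (2012), 1016–1032.
9. Y. Svoray, *A proof of Wilf's conjecture and its equality case for (almost) every numerical semigroup*, arXiv:2612.15621.
10. H. S. Wilf, *A circle-of-lights algorithm for the "money-changing problem"*, Amer. Math. Monthly 85 (1978), 562–565.
11. A. Zhai, *An asymptotic result concerning a question of Wilf*, arXiv:1111.2779.
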